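\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\bv}{\mathbf v}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[A short proof of effective equidistribution]{A short proof of effective equidistribution for the singular unipotent flow on $\SL(3,\R)/\SL(3,\Z)$}
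\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Yang's effective equidistribution theorem for the orbits of a root subgroup in $\SL(3,\R)/\SL(3,\Z)$, with the Diophantine condition in its optimal form. The proof is an $L^2$ argument. Its only substantial inputs are quantitative non-divergence and the decay of matrix coefficients.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ratner's theorem and rates of equidistribution}
The long-term behaviour of unipotent orbits is described by the following theorem of Ratner \cite{Ra}.

\begin{thm}
Let $\Gamma$ be a lattice in a connected Lie group $G$ and let $u(r)$ be a one-parameter unipotent subgroup. Every $x\in G/\Gamma$ lies on a closed orbit $Lx$ of a subgroup $L$, carrying an $L$-invariant probability measure $\mu_L$, such that
\[ \frac1T\int_0^T f(u(r)x)\dd r\longrightarrow\int f\dd\mu_L\qquad\text{for all } f\in C_c(G/\Gamma). \]
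\end{thm}

Ratner's proof gives no rate. Polynomial rates were first obtained for horospherical groups (see \cite{KM96}), for nilmanifolds \cite{GT}, and for $\SL(2,\R)\ltimes\R^2$ \cite{St}. Building on \cite{LM}, Lindenstrauss, Mohammadi and Wang \cite{LMW} treated $\SL(2,\C)$ and $\SL(2,\R)\times\SL(2,\R)$. Yang \cite{Ya} treated the singular unipotent flow on $\SL(3,\R)/\SL(3,\Z)$, which is the subject of this paper. Regular flows in rank two are covered by \cite{LMWY}. Further cases appear in \cite{Lin} and \cite{LMY}, and random walks in \cite{BH}. Yang's theorem is an input to Xing's recent work on polynomial trajectories \cite{Xi}. We know of no proof of it other than the original one.

The arguments of \cite{LMW,Ya,LMWY,LMY} have three steps. A closing lemma gives the orbit a small positive transversal dimension. This dimension is then raised until it is almost full, and finally the spectral gap gives equidistribution. Most of the work lies in the second step, which uses deep projection theorems or, in \cite{Ya}, a long analysis of a Kakeya-type configuration.

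We show that for the singular flow most of this work can be avoided. There are four transversal directions, but \emph{any dimension greater than two} is enough for the last step. An elementary count of pairs of points gives every dimension below two, and the same count goes beyond two once the pairs are known to avoid one explicit hypersurface.

\subsection{Notation}
\begin{enumerate}
\item $G=\SL(3,\R)$, $\Gamma=\SL(3,\Z)$, $X=G/\Gamma$, and $\pi:G\to X$ is the quotient map. The invariant probability measure on $X$ is $\mu_G$, and $\vol$ is the corresponding Haar measure on $G$.
\item For $x=g\Gamma$ we put $\Lambda_x=g\Z^3$. For $\varpi>0$, the set $X_\varpi$ consists of those $x$ for which all nonzero vectors of $\Lambda_x$ and $\wedge^2\Lambda_x$ have norm at least $\varpi$.
\item Vectors carry the Euclidean norm and matrices the operator norm. The cross product in $\R^3$, of rows or of columns, is written $\times$. We put $G_K=\{g\in G:\|g\|,\|g^{-1}\|\le K\}$.
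\item $\|f\|_{C^k}$ is the largest supremum of a derivative of $f$ of order at most $k$, taken along a fixed basis of the Lie algebra of $G$.
\item Implied constants are absolute unless a subscript says otherwise. We write $[1]=[-1/2,1/2]$.
\end{enumerate}

\subsection{Main results}
As in \cite{Ya}, let
\[ u(r)=\begin{bmatrix}1&0&0\\0&1&r\\0&0&1\end{bmatrix},\qquad
\begin{aligned} a(t)&=\diag(1,e^{t/2},e^{-t/2}),\\ a_0(t)&=\diag(e^{t/3},e^{-t/6},e^{-t/6}).\end{aligned} \]
For $t\ge0$ and $x\in X$ define
\[ R(t,x)=\min_{\bv}\ \max_{r\in[1]}\|a(t)u(r)\bv\|, \]
where $\bv$ runs over the nonzero vectors of $\Lambda_x$ and of $\wedge^2\Lambda_x$.

\begin{thm}\label{thm:main}
There is $\eta>0$ such that for all $t\ge0$, $x\in X$ and $f\in C_c^\infty(X)$,
\[ \left|\int_{[1]}f(a(t)u(r)x)\dd r-\int f\dd\mu_G\right|\ll R(t,x)^{-\eta}\|f\|_{C^1}. \]
\end{thm}

The Sobolev norms used in this subject dominate $\|\cdot\|_{C^1}$. In the form of a dichotomy, as in \cite[Theorems 1.2 and 1.3]{Ya}, the result reads as follows.

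\begin{thm}\label{thm:yang}
Let $0\le\kappa<1/3$ and $\eta'=(1/3-\kappa)\eta$. For all $t\ge0$ and $x\in X$, at least one of the following holds.
\begin{enumerate}
\item For all $f\in C_c^\infty(X)$,
\[ \left|\int_{[1]}f(a(t)u(r)x)\dd r-\int f\dd\mu_G\right|\ll e^{-\eta't}\|f\|_{C^1}. \]
\item $a_0(\ell)x\notin X_{e^{-\kappa|\ell|}}$ for $\ell=t$ or for $\ell=-t$.
\end{enumerate}
The same is true with $u(re^t)x$ in place of $a(t)u(r)x$ in \textup{(1)} and $a(-t)x$ in place of $x$ in \textup{(2)}.
\end{thm}

\begin{proof}[Proof assuming Theorem \ref{thm:main}]
Let $\bv$ attain the minimum $R=R(t,x)$. If $\bv\in\Lambda_x$, then
\[ a(t)u(r)\bv=(v_1,\ e^{t/2}(v_2+rv_3),\ e^{-t/2}v_3). \]
Hence $|v_1|\le R$ and $|v_2|,|v_3|\le2Re^{-t/2}$, which gives $\|a_0(-t)\bv\|\le3Re^{-t/3}$. If $\bv\in\wedge^2\Lambda_x$, the same computation in the basis $\be_2\wedge\be_3$, $\be_1\wedge\be_2$, $\be_1\wedge\be_3$ gives $\|a_0(t)\bv\|\le3Re^{-t/3}$. So if (2) fails, then $3R\ge e^{(1/3-\kappa)t}$ and (1) follows. For the last assertion, use $u(re^t)=a(t)u(r)a(-t)$.
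\end{proof}

\begin{remark}[The endpoint]
The arXiv version of \cite{Ya} states the dichotomy with $\kappa=1/3$, and with $0.99t\le|\ell|\le1.01t$ in (2). At this endpoint the statement is false, so it has to be read with $\kappa<1/3$. Indeed, let $x=\Gamma$. Every singular value of $a_0(\ell)$ and of $\wedge^2a_0(\ell)$ is at least $e^{-|\ell|/3}$, so (2) fails for all $\ell$. But (1) also fails for large $t$, since the orbit stays in the closed null set of lattices that contain $\be_1$. Theorem \ref{thm:yang} covers every $\kappa<1/3$ and needs only $\ell=\pm t$.
\end{remark}

\begin{remark}[Optimality]
Theorem \ref{thm:main} is sharp up to the value of $\eta$, so it gives a rate $e^{-\varepsilon t}$ whenever such a rate holds at all. To see this, let $R=R(t,x)$. By the symmetry in \S\ref{sec:transversal} we may assume that the minimum is attained at some $\bv\in\Lambda_x$. Suppose that $a(t)u(r)x=g\Gamma$ with $r\in[1]$ and $\|g-I\|\le1/2$. Then $(g\mathbf n)_1=v_1$ for some nonzero $\mathbf n\in\Z^3$ with $\|\mathbf n\|\le2R$. Thus the first row of $g$ lies on one of $O((1+R)^3)$ fixed planes. By comparing volumes, some ball in $G$ near $I$, of radius $\asymp(1+R)^{-3}$, misses all these planes. For a bump function $f$ on the image of this ball, the error is $\gg_k(1+R)^{-24-3k}\|f\|_{C^k}$.
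\end{remark}

\section{Preliminaries}

\subsection{The transversal directions}\label{sec:transversal}
Let $H=\{\diag(1,h):h\in\SL(2,\R)\}$ and $E=\diag(1,0,0)$. For $g\in G$ put
\begin{align*}
z(g)&=\|gE-Eg\|=\max\{\|(g_{12},g_{13})\|,\ \|(g_{21},g_{31})\|\},\\
q(g)&=1-g_{11}(g^{-1})_{11}=g_{12}(g^{-1})_{21}+g_{13}(g^{-1})_{31}.
\end{align*}
The function $z$ measures the distance from the block diagonal subgroup. We have
\[ z(gg')\le z(g)\|g'\|+\|g\|z(g'),\qquad z(g^{-1})\le\|g^{-1}\|^2z(g), \]
and $z$ vanishes on $H$. Also $|q(g)|\le\|g^{-1}\|z(g)$, and
\begin{equation}\label{eq:qinv}
q(hgh')=q(g)\qquad\text{for all }h,h'\in H.
\end{equation}
For $0<\delta\le1$ let
\[ \Omega_\delta=\{g\in G_{10}:z(g)\le\delta\}. \]
The map $g\mapsto(g_{12},g_{13},g_{21},g_{31})$ is a submersion along its zero set. Hence $\Omega_\delta$ has volume $\asymp\delta^4$, and a product of three factors $\Omega_\delta^{\pm1}$ has volume $\ll\delta^4$. To compute volumes near $I$, we use the eight entries other than $g_{11}$ as coordinates.

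Let $\sigma\in\Gamma$ be the rotation with $\sigma\be_1=\be_1$, $\sigma\be_2=\be_3$, $\sigma\be_3=-\be_2$. The automorphism
\[ g\mapsto g^*=\sigma(g^{-1})^{T}\sigma^{-1} \]
fixes $H$ pointwise and preserves $\Gamma$ and $G_K$. It induces a map $x\mapsto x^*$ on $X$ which exchanges the roles of $\Lambda_x$ and $\wedge^2\Lambda_x$, so $R(t,x^*)=R(t,x)$. Up to sign and the rotation $\sigma$, the first and third rows of $g^*$ are the first and second columns of $g^{-1}$.

\subsection{Discretization}
Put $a=\diag(1,2,1/2)$, so that $au(r)=u(4r)a$. Given $x\in X$ and an integer $n\ge0$, let $\nu_n$ be the law of $u(k)a^nx$, where $k$ is uniformly distributed in $\{0,\dots,4^n-1\}$. Let
\[ R_n=\min_{\bv}\ \max_{r\in[0,1]}\|a^nu(r)\bv\|, \]
with $\bv$ as before. Then $R_{n-1}\ge R_n/2$, and $R_n\ll2^n$ by Minkowski's theorem. Consequently
\begin{equation}\label{eq:inv}
|\nu_n(u(j)Y)-\nu_n(Y)|\le|j|4^{-n}\ll|j|R_n^{-2}\qquad(j\in\Z,\ Y\subset X).
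\end{equation}
For a measure $\nu$ on $X$ put $P\nu=\frac14\sum_{j=0}^3(u(j)a)_*\nu$. Then $\nu_{n+1}=P\nu_n$, and
\begin{equation}\label{eq:P}
P^s\nu=4^{-s}\sum_{r\in I_s}(a^su(r))_*\nu,\qquad I_s=4^{-s}\Z\cap[0,1).
\end{equation}

\subsection{Counting pairs}
Let $\nu$ be a finitely supported positive measure on $X$. Its \emph{pair measure} is the measure $\Pi_\nu$ on $G$ given by
\[ \Pi_\nu(Y)=\iint\#\{g\in Y:gy=y'\}\dd\nu(y)\dd\nu(y'). \]
It is increasing in $\nu$. We think of a bound $\Pi_\nu(\Omega_\delta)\ll\delta^d$ as saying that $\nu$ has transversal dimension at least $d$ at scale $\delta$.

For a compact set $W\subset G$, let $\cD_W(x)=\int\#\{g\in W:gy=x\}\dd\nu(y)$. Unfolding gives
\begin{gather}
\int_W\int F(gy)\dd\nu(y)\dd g=\int F\,\cD_W\dd\mu_G,\label{eq:unfold}\\
\|\cD_W\|_2^2=\int\vol(W\cap Wg)\dd\Pi_\nu(g)\le\vol(W)\,\Pi_\nu(W^{-1}W).\label{eq:L2}
\end{gather}
No assumption on injectivity radii is needed here. The next lemma, a version of Ruzsa's covering argument, lets us replace a box by a thinner one.

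\begin{lemma}\label{lem:compare}
Let $W\subset\Omega$ be compact subsets of $G$ of positive volume, with $I\in\Omega=\Omega^{-1}$. Then
\[ \Pi_\nu(\Omega)\le\frac{\vol(\Omega^3)^2}{\vol(\Omega)\vol(W)}\ \Pi_\nu(W^{-1}W). \]
\end{lemma}

\begin{proof}
For $g\in\Omega$ we have $\Omega\subset\Omega^2\cap\Omega^2g$. So \eqref{eq:L2} gives $\vol(\Omega)\Pi_\nu(\Omega)\le\|\cD_{\Omega^2}\|_2^2$. Next, $\vol(W)1_{\Omega^2}\le\int_{\Omega^3}1_{hW}\dd h$, and $\cD_{hW}$ is a translate of $\cD_W$. Minkowski's inequality therefore gives $\vol(W)\|\cD_{\Omega^2}\|_2\le\vol(\Omega^3)\|\cD_W\|_2$. Now apply \eqref{eq:L2} to $W$.
\end{proof}

\subsection{Outline of the proof}
In \S\ref{sec:equi} we show that transversal dimension greater than two implies effective equidistribution. This is Venkatesh's argument \cite{Ve}, as used in \cite{LM,LMW,Ya}, carried out with the optimal decay of matrix coefficients. The threshold cannot be lowered, because closed orbits of $\SL(2,\R)\ltimes\R^2$ have transversal dimension two.

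Section \ref{sec:nondiv} records two consequences of quantitative non-divergence. In \S\ref{sec:initial} we use them to show that the pair measure does not concentrate near the hypersurface $q=0$. This one statement deals with all the intermediate subgroups at once.

In \S\ref{sec:improve} we bound the pair measure of $P^s\nu$ at scale $\delta=2^{-s}$ in terms of the pair measure of $\nu$ at scales between $\delta^2$ and $1$. This choice of scales comes from \cite{Ya}, and the count is in the style of Kaufman's proof of Marstrand's theorem \cite{Ka}. The bound doubles any dimension below one. By \eqref{eq:qinv} it involves only pairs with $|q|\le\delta^2$, and so it turns any dimension above one into a dimension above two. The proof is completed in \S\ref{sec:proof}.

\section{From transversal dimension above two to equidistribution}\label{sec:equi}

We use the following classical result \cite[Chapter V, Theorem 3.3.1]{HT}, combined with the standard bound for the Harish-Chandra function.

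\begin{thm}\label{thm:tempered}
Consider a unitary representation of $\SL(2,\R)\ltimes\R^2$ with no nonzero $\R^2$-fixed vector. For all $\SO(2)$-eigenvectors $\phi,\phi'$ and all $h\in\SL(2,\R)$,
\[ |\langle h\phi,\phi'\rangle|\ll\|h\|^{-1}\log(2\|h\|)\,\|\phi\|\,\|\phi'\|. \]
\end{thm}

By Moore's ergodicity theorem \cite{Mo}, this applies to the action of $H\ltimes\R^2\subset G$ on the functions of mean zero in $L^2(X)$. Let $f$ be a smooth function of mean zero with $\|f\|_{C^1}\le1$, and let $f=\sum_kf_k$ be its expansion in $\SO(2)$-eigenvectors. Then $\sum(1+k^2)\|f_k\|_2^2\ll1$, so $\sum\|f_k\|_2\ll1$. Therefore
\begin{equation}\label{eq:decay}
|\langle f\circ u(r),f\rangle|\ll\frac{\log(2+|r|)}{1+|r|}.
\end{equation}

\begin{prop}\label{prop:equi}
Let $f$ be as above, and let $\nu$ be finitely supported, of mass at most $1$. Let $s\ge1$ be an integer and put $\delta=2^{-s}$. For all $0<\beta\le1$,
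\[ \left|\int\!\!\int_0^1f(a^su(r)y)\dd r\dd\nu(y)\right|\ll\beta+s\beta^{-4}\bigl(\delta^{-2}\,\Pi_\nu(\Omega_\delta)\bigr)^{1/2}. \]
\end{prop}

\begin{proof}
We may assume that $\beta$ is small. Put
\[ F(y)=\int_0^1f(a^su(r)y)\dd r=\int_0^1f(u(4^sr)a^sy)\dd r. \]
Expanding the square and using \eqref{eq:decay}, we get $\|F\|_2\ll s\delta$.

Let $W=\{g:\|g-I\|\le\beta,\ z(g)\le\beta\delta\}$. Then $\vol(W)\asymp\beta^8\delta^4$ and $W^{-1}W\subset\Omega_\delta$. We claim that
\begin{equation}\label{eq:smooth}
F(gy)=F(y)+O(\beta)\qquad(g\in W,\ y\in X).
\end{equation}
For $r\in[0,1]$ put
\[ \psi(r)=\frac{g_{23}+rg_{33}}{g_{22}+rg_{32}},\qquad\theta=u(r)\,g\,u(-\psi(r)). \]
Then $\psi(r)=r+O(\beta)$ and $\psi'(r)=1+O(\beta)$. Moreover $\theta=I+O(\beta)$, $z(\theta)\ll\beta\delta$ and $\theta_{23}=0$. Conjugation by $a^s$ multiplies the entries in positions $21$ and $13$ by $\delta^{-1}$, the entry in position $23$ by $\delta^{-2}$, and enlarges no other entry. Hence $a^s\theta a^{-s}=I+O(\beta)$. Since $a^su(r)g=(a^s\theta a^{-s})\,a^su(\psi(r))$, a change of variables gives \eqref{eq:smooth}.

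By \eqref{eq:smooth} and \eqref{eq:unfold},
\[ \int F\dd\nu=\vol(W)^{-1}\int F\,\cD_W\dd\mu_G+O(\beta). \]
By the Cauchy--Schwarz inequality and \eqref{eq:L2}, the first term on the right is $\ll s\delta\,(\beta^{-8}\delta^{-4}\,\Pi_\nu(\Omega_\delta))^{1/2}$.
\end{proof}

\section{Quantitative non-divergence}\label{sec:nondiv}

The following is the theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM98} for a curve that acts on $\R^3$ and $\wedge^2\R^3$ by polynomials of degree one.

\begin{thm}\label{thm:KM}
Let $g\in G$ and $x\in X$. Suppose that $\max_{r\in[0,1]}\|gu(r)\bv\|\ge1$ for every nonzero $\bv$ in $\Lambda_x$ or $\wedge^2\Lambda_x$. Then for all $\varepsilon>0$,
\[ \Leb\{r\in[0,1]:gu(r)\Lambda_x\text{ has a nonzero vector of norm}\le\varepsilon\}\ll\varepsilon. \]
\end{thm}

\begin{lemma}\label{lem:nondiv}
Let $K,M\ge1$ and $i\in\{1,3\}$.
\begin{enumerate}
\item If $R_n\ge1$, then $\nu_n(X\setminus\pi(G_K))\ll K^{-1/2}$.
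\item If $R_n\ge M^4$, then the set of $y$ such that $\Lambda_y$ has a nonzero vector $\bv$ with $\|\bv\|\le M$ and $|v_i|\le M^{-5}$ has $\nu_n$-measure $\ll M^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ has law $\nu_n$ and $r'$ is independent and uniform in $[0,1]$, then $u(r')y$ has the law of $a^nu(r)x$ with $r$ uniform in $[0,1]$. The matrix $u(r')$ preserves $v_1$ and $v_3$, and at most doubles norms.

A lattice with no nonzero vector of norm $\le\varepsilon$ has a reduced basis, whose matrix lies in $G_{O(\varepsilon^{-2})}$. So (1) follows from Theorem \ref{thm:KM} with $g=a^n$.

For (2), let $b$ be the diagonal matrix with $M^4$ in position $i$ and $M^{-2}$ in the other two positions. It shrinks vectors of $\R^3$ and $\wedge^2\R^3$ by a factor of at most $M^4$, so Theorem \ref{thm:KM} applies with $g=ba^n$. For $\bv$ as in (2) we have $\|bu(r')\bv\|\le3/M$.
\end{proof}

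\section{Initial non-concentration}\label{sec:initial}

The goal of this section is the following proposition.

\begin{prop}\label{prop:q}
There is $c\in(0,1]$ with the following property. Let $K\ge1$ and $\varepsilon>0$, and suppose that $R_n\ge1/\varepsilon$. If $\nu\le\nu_n$ is supported in $\pi(G_K)$, then
\[ \Pi_\nu\{g\in G_{10}:|q(g)|\le\varepsilon\}\ll K^{19}\varepsilon^c. \]
\end{prop}

We lift $\nu_n$ to $G$ and regard the first row of $g$ and the first column of $g^{-1}$ as random points of the projective plane. We show that each of them avoids any given point, and then any given line. Proposition \ref{prop:q} then follows by linear algebra.

\begin{defn}
A family of functions $\varphi:G\to[0,\infty)$ is \emph{avoided} if there is $B\ge1$ such that
\[ \nu_n\bigl(\pi\{g\in G_K:\varphi(g)\le K^{-B}\}\bigr)\ll K^{-1} \]
for all $\varphi$ in the family, all $K\ge2$, and all $x,n$ with $R_n\ge K^B$.
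\end{defn}

It is enough to check this for large $K$. Let $\tilde\nu_n$ be the measure on $G$ that gives each $g$ the mass $\nu_n(\{g\Gamma\})$. Since $\Gamma$ has $O(T^9)$ elements of norm at most $T$, a point of $X$ has $O(K^{18})$ lifts in $G_K$. Applying the definition with $K^{A+18}$ in place of $K$, we see that for every $A>0$ there is $B$ such that
\begin{equation}\label{eq:avoid}
\tilde\nu_n\{g\in G_K:\varphi(g)\le K^{-B}\}\ll K^{-A}\qquad\text{whenever }R_n\ge K^B.
\end{equation}
In the proofs below, exponents written $O(1)$ do not depend on the number $B$ being chosen, and $\bm$ denotes a unit vector in $\R^3$.

\subsection{Avoiding points}
The first lemma is a closing lemma. Its proof follows a pattern familiar from \cite{EMV,LM,Ya}: many returns would produce many commuting elements of $\Gamma$ of small norm.

\begin{lemma}\label{lem:points}
The functions
\[ \|\be_1^Tg\times\bm\|,\qquad\|\be_3^Tg\times\bm\|,\qquad\|g^{-1}\be_2\times\bm\|, \]
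as $\bm$ varies, form an avoided family.
\end{lemma}

\begin{proof}
The third case follows from the second by the symmetry $g\mapsto g^*$. So let $i\in\{1,3\}$, let $B=300$ and let $K$ be large. Put
\[ Y=\{g\in G_K:\|\be_i^Tg\times\bm\|\le K^{-B}\}. \]
Let $Y'$ be obtained from $\pi(Y)$ by removing the set in Lemma \ref{lem:nondiv}(2) with $M=K^{16}$. The removed set has measure $\ll K^{-16}$.

Fix $y\in Y'$. Write $y=g\Gamma$ with $g\in Y$, and put $\xi=\be_i^Tg$, so that $K^{-1}\le\|\xi\|\le K$. The columns of $gZ$ lie in $\Lambda_y$ for every integer matrix $Z$, and their $i$-th coordinates form the row $\xi Z$. Hence
\begin{equation}\label{eq:dioph}
Z\text{ integral},\quad\|Z\|\le K^{15},\quad\|\xi Z\|\le K^{-80}\quad\Longrightarrow\quad Z=0.
\end{equation}

Let $J$ be the set of integers $0\le j<K^4$ with $u(j)y\in\pi(Y)$. We claim that
\begin{equation}\label{eq:returns}
|J|\ll K^2(\log K)^3.
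\end{equation}
For $j\in J$ choose $\gamma_j\in\Gamma$ with $g_j=u(j)g\gamma_j\in Y$. Then $\|\gamma_j^{\pm1}\|\le K^7$. If $\gamma_j=\gamma_k$, then $u(j-k)=g_jg_k^{-1}$, so $|j-k|\le K^2$. It therefore suffices to show that there are $O((\log K)^3)$ distinct $\gamma_j$.

Since $\be_i^Tu(j)=\be_i^T$, we have $\xi\gamma_j=\be_i^Tg_j$. Both this vector and $\xi$ lie within $K^{-B}$ of the line $\R\bm$. So
\[ \xi\gamma_j=\lambda_j\xi+O(K^{2-B}),\qquad|\lambda_j|\ll K^2. \]
It follows that $\|\xi(\gamma_j\gamma_k-\gamma_k\gamma_j)\|\ll K^{9-B}$. By \eqref{eq:dioph}, the $\gamma_j$ commute.

Triangularize the $\gamma_j$ simultaneously over $\C$. Their diagonal entries lie in the annulus $K^{-7}\le|\zeta|\le K^7$. Cut this annulus into $O(\log K)$ cells so that the ratio of any two points of a cell is within $1/100$ of $1$. Suppose that the three diagonal entries of $\gamma_j$ lie in the same cells as the corresponding entries of $\gamma_k$. The characteristic polynomial of $\gamma_j\gamma_k^{-1}$ has integer coefficients and all its roots are within $1/100$ of $1$, so $\gamma_j\gamma_k^{-1}$ is unipotent. Thus $Z=\gamma_j-\gamma_k=(\gamma_j\gamma_k^{-1}-I)\gamma_k$ satisfies $Z^3=0$. With $\lambda=\lambda_j-\lambda_k$ we have
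\[ \xi Z=\lambda\xi+O(K^{2-B}),\qquad0=\xi Z^3=\lambda^3\xi+O(K^{16-B}). \]
Hence $|\lambda|\ll K^{(17-B)/3}$ and $\|\xi Z\|\le K^{-80}$. By \eqref{eq:dioph}, $\gamma_j=\gamma_k$. This proves \eqref{eq:returns}.

The set of integers $k\in[0,4^n)$ with $u(k)a^nx\in Y'$ can be covered greedily by intervals of length $K^4$, each starting at a point of the set. This takes at most $1+4^nK^{-4}\ll4^nK^{-4}$ intervals. By \eqref{eq:returns}, $\nu_n(Y')\ll K^{-2}(\log K)^3\ll K^{-1}$.
\end{proof}

\subsection{Avoiding lines}
Two different lines meet in a point. We use this to show that the set to be avoided is almost disjoint from many of its own translates, in the spirit of escape from subvarieties \cite{EMO}.

\begin{lemma}\label{lem:lines}
The functions $|\be_1^Tg\bm|$ and $|\bm^Tg^{-1}\be_1|$, as $\bm$ varies, form an avoided family.
\end{lemma}

\begin{proof}
By the symmetry $g\mapsto g^*$ it suffices to treat the first function. Let $B_0$ be the exponent provided by Lemma \ref{lem:points}, and let $B\ge B_0+2$ be chosen below. Let $K$ be large, and put $\kappa=K^{-B_0-2}$ and
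\[ Y=\{g\in G_K:|(g\bm)_1|\le K^{-B}\}. \]
If $g\in Y$ and $|(g\bm)_3|\le\kappa$, then
\[ \|\bm\times g^{-1}\be_2\|=\|g^T(g\bm\times\be_2)\|\le2K\kappa\le K^{-B_0}. \]
By Lemma \ref{lem:points}, these $g$ contribute measure $\ll K^{-1}$. Let $Y_1$ be the set of the remaining $g\in Y$, and let $Y'=\pi(Y_1)$.

Put $L=\lceil K^3\kappa^{-2}\rceil$. We claim that, for large $B$,
\begin{equation}\label{eq:disjoint}
\nu_n(Y'\cap u(j)Y')\ll K^{-2}\qquad\text{for }L\le j\le KL.
\end{equation}
A point of this intersection has the form $g\Gamma$, where $g\gamma=u(j)g'$ for some $g,g'\in Y_1$ and $\gamma\in\Gamma$. Here $\|\gamma\|\le K^{O(1)}$. Put $\bm'=\gamma\bm$, so that $g\bm'=u(j)g'\bm$. The first coordinate of $g\bm\times g\bm'$ is
\[ (g\bm)_2(g'\bm)_3-(g\bm)_3\bigl((g'\bm)_2+j(g'\bm)_3\bigr), \]
which has absolute value at least $j\kappa^2-2K^2\ge1$. Hence $\|\bm\times\bm'\|\ge K^{-1}$.

The row $\xi=\be_1^Tg$ satisfies $|\xi\bm|\le K^{-B}$ and $|\xi\bm'|=|(g'\bm)_1|\le K^{-B}$. Let $\bm_\gamma$ be the unit vector in the direction of $\bm\times\bm'$. The identity $\xi\times(\bm\times\bm')=(\xi\bm')\bm-(\xi\bm)\bm'$ gives
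\[ \|\xi\times\bm_\gamma\|\le K^{O(1)-B}. \]
The vector $\bm_\gamma$ depends only on $\bm$ and $\gamma$, and there are $K^{O(1)}$ choices of $\gamma$. So \eqref{eq:disjoint} follows from Lemma \ref{lem:points} in the form \eqref{eq:avoid}.

Now consider the sets $u(lL)Y'$ for integers $0\le l<K$. Take $B$ so large that the error in \eqref{eq:inv} is $O(K^{-2})$ for $|j|\le KL$. Then each of these sets has measure $\nu_n(Y')+O(K^{-2})$, and any two of them meet in a set of measure $O(K^{-2})$. By inclusion--exclusion, $1\ge K\nu_n(Y')-O(1)$.
\end{proof}

\subsection{Avoiding the hypersurface}
For $g\in G$ put
\[ \xi(g)=\be_1^Tg,\qquad\zeta(g)=g^{-1}\be_1,\qquad p(g)=\zeta(g)\xi(g)=g^{-1}Eg. \]
Equip $3\times3$ matrices with the inner product $\langle Q,Q'\rangle=\tr(Q^TQ')$, and let $\iota$ be the invertible linear map $Q\mapsto(\tr Q)I-Q^T$. Since $\tr p(g)=1$,
\begin{equation}\label{eq:bilinear}
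q(g'g^{-1})=1-\tr\bigl(p(g)p(g')\bigr)=\langle p(g),\iota p(g')\rangle.
\end{equation}
We will see that five random matrices $p(g)$ are linearly independent, by a simple case of Kruskal's rank criterion \cite{Kr}. Two five-dimensional subspaces of $\R^9$ cannot be orthogonal, so \eqref{eq:bilinear} cannot be small very often.

\begin{proof}[Proof of Proposition \ref{prop:q}]
Let $T\ge2$, and let $\omega$ be the restriction of $\tilde\nu_n$ to $G_T$. Its total mass is $\ll T^{18}$. Put
\[ \Sigma=\{(g,g')\in G_T^2:|q(g'g^{-1})|\le T^{-B}\}. \]
We first show that, for a suitable absolute constant $B$,
\begin{equation}\label{eq:Sigma}
\omega^{\otimes2}(\Sigma)\ll T^{-1}\qquad\text{whenever }R_n\ge T^B.
\end{equation}

By Lemma \ref{lem:lines} and \eqref{eq:avoid}, there is $B_1$ such that, for $B\ge B_1$ and every $\bm$,
\[ \omega\{g:|\xi(g)\bm|\le T^{-B_1}\}\ll T^{-1000}, \]
and likewise for $\zeta$. Write $\xi_i=\xi(g_i)$, $\zeta_i=\zeta(g_i)$ and $p_i=p(g_i)$. Call a triple $(g_1,g_2,g_3)$ \emph{degenerate} if $|\det(\xi_1,\xi_2,\xi_3)|$ or $|\det(\zeta_1,\zeta_2,\zeta_3)|$ is less than $T^{-1-2B_1}$. Recall that $\|\xi_1\|\ge T^{-1}$. Apply the last bound to $g_2$ with $\bm\perp\xi_1$, then to $g_3$ with $\bm\perp\xi_1,\xi_2$, and do the same for $\zeta$. This shows that degenerate triples have $\omega^{\otimes3}$-measure $\ll T^{36-1000}$. So the $10$-tuples $(g_1,\dots,g_5,g'_1,\dots,g'_5)$ that contain a degenerate triple have $\omega^{\otimes10}$-measure $\ll T^{162-1000}$.

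Take a $10$-tuple in $G_T$ with no degenerate triple. If $Q=\sum_{i=1}^5c_ip_i$, then
\[ (\zeta_2\times\zeta_3)^T\,Q\,(\xi_4\times\xi_5)^T=c_1\det(\zeta_1,\zeta_2,\zeta_3)\det(\xi_1,\xi_4,\xi_5). \]
Permuting the indices, we get $\max|c_i|\le T^{O(1)}\|Q\|$. The same holds for the matrices $p'_j=p(g'_j)$. In particular the $p_i$ and the $\iota p'_j$ span two five-dimensional subspaces of a nine-dimensional space. These have a common element $Q$ with $\langle Q,Q\rangle=1$. Write $Q=\sum c_ip_i=\sum c'_j\,\iota p'_j$, where $|c_i|,|c'_j|\le T^{O(1)}$. By \eqref{eq:bilinear},
\[ 1=\sum_{i,j}c_ic'_j\,q(g'_jg_i^{-1})\le T^{O(1)}\max_{i,j}|q(g'_jg_i^{-1})|. \]
So for large $B$, the $25$ pairs $(g_i,g'_j)$ cannot all lie in $\Sigma$.

On the other hand, two applications of Jensen's inequality, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem, give
\[ \omega^{\otimes10}\{(g_i,g'_j)\in\Sigma\text{ for all }i,j\}\ge\omega^{\otimes2}(\Sigma)^{25}\,\omega(G_T)^{-40}. \]
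Hence $\omega^{\otimes2}(\Sigma)^{25}\ll T^{720+162-1000}$, which proves \eqref{eq:Sigma}.

Now put $c=1/B$ and $T=\varepsilon^{-c}$. Suppose first that $T\ge10K$. Choose a lift $g_y\in G_K$ of each point $y$ in the support of $\nu$. If $g\in G_{10}$ and $|q(g)|\le\varepsilon$, then $(g_y,gg_y)\in\Sigma$. Therefore
\[ \Pi_\nu\{g\in G_{10}:|q(g)|\le\varepsilon\}\le\omega^{\otimes2}(\Sigma)\ll\varepsilon^c. \]
Suppose next that $T<10K$. For $y,y'\in\pi(G_K)$ there are $O(K^{18})$ elements $g\in G_{10}$ with $gy=y'$. So $\Pi_\nu(G_{10})\ll K^{18}\ll K^{19}\varepsilon^c$.
\end{proof}

\section{Dimension improvement}\label{sec:improve}

The improvement comes from a single inequality, which holds for every measure.

\begin{prop}\label{prop:step}
Let $\nu$ be finitely supported. Let $s\ge1$ be an integer and put $\delta=2^{-s}$. Then
\[ \Pi_{P^s\nu}(\Omega_\delta)\ll\int_{\{g\in\Omega_1:\ |q(g)|\le\delta^2\}}\frac{\delta^2}{z(g)+\delta^2}\dd\Pi_\nu(g). \]
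\end{prop}

\begin{proof}
For $\rho>0$, let $\Theta_\rho$ be the set of $\theta\in G$ such that all entries of $\theta-I$ have absolute value at most $\rho$, and
\[ |\theta_{21}|,\ |\theta_{13}|,\ |\theta_{23}|\le\rho\delta^2. \]
The matrices with $\theta_{21}=\theta_{13}=\theta_{23}=0$ form a subgroup. So we can fix a small absolute constant $\rho$ such that the symmetric set $\Theta=\Theta_\rho^{-1}\Theta_\rho$ is contained in $\Theta_{1/10}$.

The set $W=a^s\Theta_\rho a^{-s}$ is contained in $\Omega_\delta$ and has volume $\asymp\delta^6$. Lemma \ref{lem:compare}, with $\Omega=\Omega_\delta\cup\Omega_\delta^{-1}$, and then \eqref{eq:P} give
\[ \Pi_{P^s\nu}(\Omega_\delta)\ll\delta^{-2}\,\Pi_{P^s\nu}(a^s\Theta a^{-s})=\delta^2\int N(g)\dd\Pi_\nu(g). \]
Here $N(g)$ is the number of pairs $(r,r')\in I_s^2$ such that
\[ \theta=u(r')\,g\,u(-r)\in\Theta. \]

Suppose that $N(g)>0$, and let $\theta$ be as above. Both $\theta$ and $\theta^{-1}$ lie in $\Theta_{1/10}$. Hence $g\in G_{10}$ and $z(g)\le3z(\theta)\le1$. By \eqref{eq:qinv},
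\[ |q(g)|=|\theta_{12}(\theta^{-1})_{21}+\theta_{13}(\theta^{-1})_{31}|\le\delta^2. \]
It remains to show that $N(g)\ll(z(g)+\delta^2)^{-1}$.

As a function of $r'$, the entry $\theta_{23}$ is affine with slope $\theta_{33}=g_{33}-rg_{32}$. As a function of $r$, it is affine with slope $-\theta_{22}=-g_{22}-r'g_{32}$. On $\Theta$ we have $\theta_{22},\theta_{33}\ge9/10$ and $|\theta_{23}|\le\delta^2/10$, while $I_s$ is $\delta^2$-separated. So in a pair counted by $N(g)$, each of $r$ and $r'$ determines the other. Next,
\[ \theta_{21}=g_{21}+r'g_{31},\qquad\theta_{13}=g_{13}-rg_{12},\qquad\theta_{31}=g_{31},\qquad\theta_{12}=g_{12}. \]
Thus $r'$ is confined to an interval of length $\delta^2/|g_{31}|$, and $r$ to an interval of length $\delta^2/|g_{12}|$. Since $|I_s|=\delta^{-2}$ and $|g_{12}|,|g_{31}|\le1$, we get
\[ N(g)\ll(|g_{12}|+|g_{31}|+\delta^2)^{-1}. \]
Finally, $z(g)\le3z(\theta)\le3(|g_{12}|+|g_{31}|+\delta^2)$.
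\end{proof}

We iterate this inequality, discarding the mass that lies high in the cusp. Let $K\ge1$, and let $1\le S\le n$ be an integer with $R_n\ge4^S$. Then $R_{n-S+l}\ge2^S$ for $0\le l\le S$. Define
\[ \bar\nu_0=\nu_{n-S}|_{\pi(G_K)},\qquad\bar\nu_{l+1}=(P\bar\nu_l)|_{\pi(G_K)}\quad(0\le l<S). \]
Then $\bar\nu_l\le\nu_{n-S+l}$, and $\bar\nu_l\le P^s\bar\nu_{l-s}$ for $0\le s\le l$. By Lemma \ref{lem:nondiv}(1),
\begin{equation}\label{eq:loss}
(\nu_{n-S+l}-\bar\nu_l)(X)\ll SK^{-1/2}.
\end{equation}

\begin{prop}\label{prop:dim}
There is an absolute constant $D\ge1$ such that, for all integers $s\ge0$ and $l$ with $Ds\le l\le S$,
\[ \Pi_{\bar\nu_l}(\Omega_{2^{-s}})\ll K^{19}\,2^{-(2+c/2)s}. \]
\end{prop}

\begin{proof}
Call $d>0$ \emph{admissible} if there is $D\ge1$ such that
\[ \Pi_{\bar\nu_l}(\Omega_{2^{-s}})\ll_dK^{19}2^{-ds}\qquad\text{whenever }Ds\le l\le S, \]
where $D$ and the implied constant depend only on $d$. Since $|q|\le10\delta$ on $\Omega_\delta$, Proposition \ref{prop:q} shows that every $d\le c$ is admissible, with $D=1$. This also settles the case $s=0$ for every $d$.

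Suppose that $d$ is admissible with constant $D$. Let $s\ge1$ and $(2D+1)s\le l\le S$. Apply Proposition \ref{prop:step} to $\bar\nu_{l-s}$ and split the integral dyadically according to the size of $z(g)$. This gives
\[ \Pi_{\bar\nu_l}(\Omega_{2^{-s}})\ll\sum_{j=0}^{2s}2^{j-2s}\ \Pi_{\bar\nu_{l-s}}\{g\in\Omega_{2^{-j}}:|q(g)|\le4^{-s}\}. \]
Each term can be bounded in two ways. Admissibility applies because $Dj\le l-s$, and Proposition \ref{prop:q} applies because $4^s\le2^S$. Hence
\begin{equation}\label{eq:recursion}
\Pi_{\bar\nu_l}(\Omega_{2^{-s}})\ll_dK^{19}\sum_{j=0}^{2s}2^{j-2s}\min\{2^{-dj},\,2^{-2cs}\}.
\end{equation}

If $d<1$, the sum is $\ll_d2^{-2ds}$, so $2d$ is admissible. Starting from $d=3\cdot2^{-k}\le c$ and doubling $k-1$ times, we find that $3/2$ is admissible. Now use \eqref{eq:recursion} with $d=3/2$. The minimum is at most
\[ (2^{-3j/2})^{3/4}(2^{-2cs})^{1/4}=2^{-9j/8}\,2^{-cs/2}, \]
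so the sum is $\ll2^{-(2+c/2)s}$. Thus $2+c/2$ is admissible.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $t=n\log4+\tau$ with $n\in\Z$ and $0\le\tau<\log4$. Replace $x$ by $u(-1/2)x$ and $f$ by $f\circ a(\tau)$. The number $R_n$ attached to the new point is comparable to the original $R(t,x)$. After subtracting the mean of $f$ and rescaling, it suffices to prove that
\[ \left|\int_0^1f(a^nu(r)x)\dd r\right|\ll R_n^{-\eta} \]
for smooth $f$ of mean zero with $\|f\|_{C^1}\le1$. We may assume that $R_n$ is large. Put
\[ S=\lfloor\log_4R_n\rfloor,\qquad s=\Bigl\lfloor\frac S{D+1}\Bigr\rfloor,\qquad\beta=2^{-cs/96},\qquad K=\beta^{-2}. \]
Then $s\ge1$ and $S-s\ge Ds$. Also $S\le n$, because $R_n\ll2^n$. By the definition of $\nu_{n-s}$,
\[ \int_0^1f(a^nu(r)x)\dd r=\int\!\!\int_0^1f(a^su(r)y)\dd r\dd\nu_{n-s}(y). \]
By \eqref{eq:loss}, replacing $\nu_{n-s}$ by $\bar\nu_{S-s}$ changes the right side by $O(S\beta)$. Propositions \ref{prop:equi} and \ref{prop:dim} now give
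\[ \left|\int_0^1f(a^nu(r)x)\dd r\right|\ll S\beta+s\beta^{-4}K^{19/2}\,2^{-cs/4}=(S+s)\beta. \]
This is $\ll R_n^{-\eta}$ with $\eta=c/(200(D+1))$.
\end{proof}

\end{document}
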